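# Quasilinear Maxwell equations with a perfectly conducting boundary below the Lipschitz threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Maxwell system with a general smooth nonlinear material law on a bounded domain with perfectly conducting boundary. It was known to be locally well-posed in $H^m$ for integers $m\ge3$. We prove large-data well-posedness in $H^s$ for $(23+\sqrt{257})/16<s<5/2$, where solutions need not be Lipschitz. We also replace the known Lipschitz blow-up criterion by one involving only $\int(\|\operatorname{curl}E\|_\infty+\|\operatorname{curl}H\|_\infty)\,dt$. The main tool is a half-space Strichartz estimate that is uniform over all uniformly positive anisotropic media.

## 1. Introduction

### 1.1. The problem

Let $G\subset\mathbb R^3$ be a bounded smooth domain with outer normal $\nu$, and let $\mathcal U\subset\mathbb R^6$ be a domain. For $u=(E,H)$ put
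$$Mu=(-\operatorname{curl}H,\operatorname{curl}E),\qquad \mathcal Bu=\nu\times E|_{\partial G}.$$
We study
$$\partial_t\theta(x,u)+Mu=F(x,u)+f,\qquad \mathcal Bu=0,\qquad u(0)=u_0. \tag{1.1}$$
Here $(D,B)=\theta(x,u)$ is the material law, $F=-\sigma_c(x,u)u$ is the conductivity term, and $f$ is a given current. We assume that $\theta$ and $\sigma_c$ are smooth on $\overline G\times\mathcal U$, and that $\chi=\partial_u\theta$ is symmetric and uniformly positive definite. This includes the Kerr law $D=E+|E|^2E$, $B=H$, anisotropic laws, and magnetoelectric coupling.

Let $2<s<5/2$, or let $s\ge3$ be an integer. Write $u_j$ for $\partial_t^ju(0)$ computed formally from the equation. The data space $\mathcal D^s$ consists of all $(u_0,f)\in H^s(G)\times H^s(\mathbb R\times G)$ with $u_0(\overline G)\subset\mathcal U$ that satisfy the necessary compatibility conditions $\mathcal Bu_j=0$ for $0\le j<s-\frac12$. Solutions map $I\times\overline G$ into $\mathcal U$ and belong to
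$$\mathcal G^s(I)=\bigcap_{0\le j\le s}C^j(I;H^{s-j}(G)).$$

### 1.2. Previous results

**Theorem A** (Spitz [15, Theorem 5.3], specialized to (1.1)). *Let $m\ge3$ be an integer and $(u_0,f)\in\mathcal D^m$. There is a unique maximal solution $u\in\mathcal G^m([0,T_m))$. It depends continuously on the data, and $T_m=T_3$. If $T_3<\infty$, then $u$ leaves every compact subset of $\mathcal U$, or $\limsup_{t\uparrow T_3}\|\nabla u(t)\|_\infty=\infty$.*

To my knowledge, this is still the best result for (1.1) on three-dimensional domains. Schnaubelt and Spitz [14] treat absorbing and interface conditions, also for $m\ge3$.

On $\mathbb R^3$, Kato's theory [8] gives $s>5/2$, and lower exponents are known for special laws and charge-free data. Schippa [12] obtains $s>13/6$ for a simplified Kerr system and $s>9/4$ for certain partially anisotropic laws. Schippa and Schnaubelt [13] obtain $s>43/18$ for small data and diagonal permittivities with separated eigenvalues. With a boundary, Burq and Schippa [4] prove Strichartz estimates for isotropic media. They obtain small-data well-posedness for the *two-dimensional* Kerr system for $s>11/6$, under additional conditions on the charges and boundary values.

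### 1.3. New results

Set $s_0=(23+\sqrt{257})/16=2.4394\ldots$

**Theorem 1.** *Let $s_0<s<5/2$ and $(u_0,f)\in\mathcal D^s$.*

**(a)** *There is a maximal solution $u\in\mathcal G^s([0,T_+))$, and every $\mathcal G^s$ solution with these data is a restriction of it. The time $T_+$ is bounded below in terms of the norms of the data and a compact subset of $\mathcal U$ containing $u_0(\overline G)$. For some $\varepsilon=\varepsilon(s)>0$ and all $T<T_+$, we have $\partial_tu\in L^2(0,T;C^\varepsilon(\overline G))$.*

**(b)** *For $T<T_+$, the solution map is defined and continuous from a neighborhood of $(u_0,f)$ in $\mathcal D^s$ into $\mathcal G^s([0,T])$.*

**(c)** *If $T_+<\infty$, then $u$ leaves every compact subset of $\mathcal U$, or*
$$\int_0^{T_+}\big(\|\operatorname{curl}E(t)\|_\infty+\|\operatorname{curl}H(t)\|_\infty\big)\,dt=\infty .$$

**(d)** *If $(u_0,f)\in\mathcal D^m$ for an integer $m\ge3$, then $T_m=T_+$.*

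There is no smallness assumption, and no condition on the charges or on the multiplicities of the characteristics. The solutions need not be Lipschitz at any time. For example, if $F=f=0$ and $\mathcal U=\mathbb R^6$, then $(\nabla\phi,0)$ is a stationary solution for every compactly supported $\phi\in H^{s+1}$. By (d), criterion (c), which is of Beale–Kato–Majda type [3], also sharpens Theorem A for $H^m$ solutions.

Spitz also allows finite smoothness, certain unbounded domains, inhomogeneous boundary data, and matrices $\chi$ that are not Jacobians. We do not treat these variants. We do not address persistence of noninteger regularity $s\ge5/2$, and we do not claim that $s_0$ is optimal.

The gain over Sobolev embedding comes from the following estimate on $\mathbb R^3_+=\{x_3>0\}$.

**Theorem 2.** *Let $A$ be a constant real symmetric $6\times6$ matrix with $\Lambda^{-1}\le A\le\Lambda$. Let $0<\beta<1/8$ and $\lambda,\delta>0$ with $\lambda\delta\ge2$. Suppose that $V\in L^2(\mathbb R;H^2(\mathbb R^3_+))$ satisfies $\mathcal BV=0$ and has time frequencies in $\{\lambda/3\le|\omega|\le3\lambda\}$. Then*
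$$\|V\|_{L^2L^\infty}\le C_{\Lambda,\beta}\,\lambda^{3/2}(\lambda\delta)^{-\beta}\Big(\sum_{k=0}^2\lambda^{-k}\|\nabla^kV\|_{L^2L^2}+\delta\|(A\partial_t+M)V\|_{L^2L^2}\Big).$$

Several known ideas enter the proofs. Localization to frequency-dependent scales follows Bahouri–Chemin [1] and Tataru [16]. Spatial regularity is recovered from time derivatives through the div–curl structure, as in [9, 15]. Our use of evolution operators follows Kato [7, 8], and the approximation of compatible data follows Rauch–Massey [11].

We write $\|\cdot\|_\sigma$ for the spatial $H^\sigma$ norm and $\|\cdot\|_\infty$ for the supremum norm. In mixed norms, time comes first. We usually suppress $x$ in $\theta,\chi,F$.

## 2. The half-space estimate

In this section fields are complex valued and constants depend only on $\Lambda$ and $\beta$.

### 2.1. Reduction to an ODE

The operator $M$ is skew-adjoint on $D(M)=H_0(\operatorname{curl})\times H(\operatorname{curl})$. Hence $L=-iA^{-1}M$ is self-adjoint for $\langle v,v'\rangle_A=\int v^TA\overline{v'}$, and $A\partial_t+M=A(\partial_t+iL)$.

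For $k\in\mathbb R^3$ let $M(k)(E,H)=(-k\times H,k\times E)$. This real symmetric matrix has eigenvalues $0,\pm|k|$, each twice. Therefore
$$\det(\omega-A^{-1}M(k))=\omega^2p(\omega,k),$$
where $p$ is a real homogeneous quartic with bounded coefficients. By min–max, for $k\neq0$ it has two positive and two negative roots $\omega$, all of modulus $\approx|k|$. In particular,
$$|p(0,k)|\approx|k|^4. \tag{2.1}$$

Put $y=x_3$ and $S=M(e_3)$. Fourier transformation in $(x_1,x_2)$ decomposes $L$ into the half-line operators
$$L_\eta=A^{-1}(M(\eta,0)-iS\partial_y),\qquad \eta\in\mathbb R^2\setminus\{0\},$$
with boundary condition $E_\tau(0)=0$. Here $v_\tau=(E_\tau,H_\tau)=(E_1,E_2,H_1,H_2)$ and $v_n=(E_3,H_3)$.

Let $\omega\ne0$ and $W=\omega A-M(\eta,0)$. The block $W_{nn}=\omega A_{nn}$ is invertible, and the only nonzero block of $S$ is the invertible block $S_{\tau\tau}$. So the differential equation $L_\eta v=\omega v$ is equivalent to
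$$v_n=-W_{nn}^{-1}W_{n\tau}v_\tau,\qquad \partial_yv_\tau=iN(\omega)v_\tau,\qquad N=S_{\tau\tau}^{-1}(W_{\tau\tau}-W_{\tau n}W_{nn}^{-1}W_{n\tau}).$$
We use the first formula to identify $v_\tau\in\mathbb C^4$ with $v\in\mathbb C^6$. By Schur's determinant formula, the eigenvalues of $N(\omega)$ are the roots $\xi$ of $p(\omega,\eta,\xi)$. None is real if $\omega$ is not real.

For real $\omega$, the matrix $N$ is real. It is symmetric for the complex *bilinear* form
$$q(v,v')=v^TSv'=E_\tau\wedge H'_\tau+E'_\tau\wedge H_\tau,\qquad e\wedge e'=e_1e_2'-e_2e_1',$$
which has signature $(2,2)$ on $\mathbb R^4$. Thus distinct generalized eigenspaces of $N$ are $q$-orthogonal, and $q$ is nondegenerate on each. The boundary condition has two consequences:
$$E_\tau=0\quad\Longrightarrow\quad q(v,\bar v)=0\ \text{ and }\ q(v,v)=0. \tag{2.2}$$
The first expresses conservation of energy. The second will control evanescent waves.

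### 2.2. Absence of surface waves

The next argument is in the spirit of the Barnett–Lothe theory [10]; for dielectric crystals, compare [6].

**Lemma 2.1.** *Let $\omega>0$, and let $\mathcal S$ be the sum of the generalized eigenspaces of $N(\omega)$ with $\operatorname{Im}\xi>0$. Then no nonzero $v\in\mathcal S$ has $E_\tau=0$. In particular, $L_\eta$ has no positive eigenvalue.*

*Proof.* We have $\mathcal S\cap\overline{\mathcal S}=\{0\}$, so $\dim\mathcal S\le2$. Since $q$ is nondegenerate on $\mathcal S$, the case $\dim\mathcal S\le1$ follows from (2.2).

The dimension is $2$ exactly when $N$ has no real eigenvalue. This means $\omega<\min_{\xi\in\mathbb R}\omega_+(\eta,\xi)$, where $\omega_+$ is the least positive root of $p$. For fixed $\eta$, the set of such pairs $(A,\omega)$ is path connected: first decrease $\omega$, then move $A$ along a segment. On this set $\mathcal S$ varies continuously, and so do its two distinct $q$-null lines.

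For $v\in\mathcal S$, the quantity $q(e^{iNy}v,\overline{e^{iNy}v})$ is independent of $y$ and tends to zero. So $q(v,\bar v)=0$. A null vector has the form $v=(c_1e,c_2e)$ with $e\in\mathbb C^2$. For a nonzero null vector in $\mathcal S$ we therefore get
$$0=q(v,\bar v)=(c_1\bar c_2-\bar c_1c_2)\,(e\wedge\bar e).$$
If both factors vanished, $v$ would be a multiple of a real vector, contradicting $\mathcal S\cap\overline{\mathcal S}=\{0\}$. So exactly one factor vanishes. Both alternatives are closed conditions, so the alternative cannot change along a path.

For $A=I$, the space $\mathcal S$ is invariant under $(E,H)\mapsto(H,-E)$. It thus has a basis of vectors with $H=\pm iE$. These span its two null lines, and for them the first factor is nonzero. Hence the first factor never vanishes, which excludes $c_1=0$. ∎

### 2.3. An eigenfunction expansion

The discriminant of $p$ with respect to $\xi$ is a polynomial in $(A^{-1},\omega,\eta)$, of degree at most $12$ in $\omega$. It is not identically zero, because $A=\operatorname{diag}(1,1,2,1,1,1)$ gives
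$$p=(\omega^2-|\eta|^2-\xi^2)(\omega^2-\tfrac12|\eta|^2-\xi^2).$$
So for a dense set of $A$, and then for almost every $\eta$, it is a nonzero polynomial in $\omega$. The inequality of Theorem 2 is preserved under limits in $A$, so we consider only such $A$ and $\eta$.

Let $Z\subset\mathbb C$ consist of $0$ and the zeros of this polynomial. Then $\#Z\le13$. Put $J=[1/4,4]$. By Lemma 2.1, the finite set $J\cap Z$ carries no spectral mass.

For $\omega\in J\setminus Z$, the eigenvalues $\xi_j(\omega)$ are simple and locally holomorphic. Choose eigenvectors with $|q(v_j,v_j)|=1$, real when $\xi_j$ is real. Differentiating $\omega Av_j=M(\eta,\xi_j)v_j$ and multiplying by $v_j^T$ gives
$$\xi_j'\,q(v_j,v_j)=v_j^TAv_j\approx|v_j|^2\qquad(\xi_j\text{ real}). \tag{2.3}$$

**Lemma 2.2.** *Let $\phi\in C_c^\infty(0,\infty)$. On $J\setminus Z$ there are continuous functions $\rho\ge0$ and*
$$\Psi(\omega,y)=\sum_{\operatorname{Im}\xi_j\ge0}c_jv_je^{i\xi_jy},\qquad\text{with }\ \sum_j|c_j(\omega)|^2\lesssim\rho(\omega),$$
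*such that, for bounded Borel $\gamma$ with compact support in $J\setminus Z$,*
$$\gamma(L_\eta)\phi=\int\gamma\Psi\,d\omega,\qquad\|\gamma(L_\eta)\phi\|_A^2=\int|\gamma|^2\rho\,d\omega. \tag{2.4}$$
*If no $\xi_j(\omega)$ is real, then $\Psi(\omega,\cdot)=0$.*

*Proof.* Fix $\omega_0\in J\setminus Z$. By (2.3), for nearby $\omega$ with $\pm\operatorname{Im}\omega>0$, the decaying modes are those with $\operatorname{Im}\xi_j(\omega_0)>0$ and those with $\xi_j(\omega_0)$ real and $q(v_j,v_j)=\pm1$. There are exactly two such modes, since each conjugate pair contributes $(1,1)$ to the signature of $q$.

At $\omega_0$, the map $v\mapsto E_\tau$ is injective on their span. Indeed, if $E_\tau=0$, then $q(v,\bar v)=0$ forces the coefficients of the real modes to vanish, and Lemma 2.1 gives $v=0$.

To compute $(L_\eta-\omega)^{-1}\phi$, take the solution of the inhomogeneous ODE that vanishes for large $y$, and correct its boundary value with these two modes. This shows that the resolvent has limits $\Phi_\pm(\omega,y)$ at $\omega\pm i0$, locally uniformly in $(\omega,y)$. Stone's formula gives (2.4) with
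$$\Psi=\frac{\Phi_+-\Phi_-}{2\pi i},\qquad\rho=\pm\frac1\pi\operatorname{Im}\langle\Phi_\pm,\phi\rangle_A.$$
The function $\Psi$ is a bounded solution of the homogeneous ODE and satisfies the boundary condition.

The ODE gives $\partial_yq(\Phi_\pm,\overline{\Phi_\pm})=2\operatorname{Im}(\Phi_\pm^TA\bar\phi)$. Integrate from $0$ to a large $y$ and use (2.2). We find that the squared moduli of the real-mode coefficients of $\Phi_\pm$ for large $y$ sum to $2\pi\rho$. The functions $\Phi_+$ and $\Phi_-$ contain different real modes. Hence
$$\sum_{\xi_j\text{ real}}|c_j|^2=\rho/\pi.$$

If all four roots are real, we are done. If none is real, $\Psi=0$ by Lemma 2.1. Otherwise $\Psi$ contains exactly one nonreal mode, and (2.2) gives
$$0=q(\Psi(\omega,0),\Psi(\omega,0))=\sum_jc_j^2\,q(v_j,v_j).$$
So its coefficient also satisfies $|c_j|^2\le\rho/\pi$. ∎

For $\omega\in J$ and $|\eta|$ larger than a constant, there are no real roots, and so $1_J(L_\eta)=0$. From now on, $|\eta|\lesssim1$.

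### 2.4. The estimate on the half-line

**Lemma 2.3.** *For $R\ge2$,*
$$\|e^{-itL_\eta}1_J(L_\eta)\phi\|^2_{L^2(0,R;L^\infty)}\lesssim|\eta|^{-1}R^{3/4}\log R\;\|\phi\|_0^2 .$$

*Proof.* By density we may use Lemma 2.2. We treat real and nonreal modes separately.

**Real modes.** On each of the boundedly many components of $J\setminus Z$, a real root $\xi_j$ is strictly monotone. Let $\omega(\xi)$ be its inverse, defined on a bounded interval $\Xi$. By (2.3),
$$\int\gamma c_jv_je^{i\xi_jy}d\omega=\int_\Xi e^{i\xi y}b(\xi)\,d\xi,\qquad b=\frac{\gamma c_jv_j}{|\xi_j'|},\qquad\|b\|_{L^2}^2\lesssim\int|\gamma|^2\rho\,d\omega. \tag{2.5}$$
We claim that
$$\Big|\int_\Xi e^{i(y\xi-t\omega(\xi))}d\xi\Big|\lesssim|\eta|^{-1}|t|^{-1/4}\qquad(y\in\mathbb R). \tag{2.6}$$
It suffices to take $|t|\ge1$.

On the arc under consideration, $p_\omega=-p_\xi\xi_j'\ne0$. Implicit differentiation shows that $p_\omega^3\omega''$ is a polynomial of degree at most $8$ in $(\omega,\xi)$. Apply Bézout's theorem to the irreducible factor of $p(\cdot,\eta,\cdot)$ that vanishes on the arc. It shows that $\omega''$ vanishes identically or has at most $32$ zeros. We may therefore assume that $\omega'$ is monotone.

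Let $\epsilon=|\eta||t|^{-3/4}$ and $\upsilon=y/t$. The set $\{|\omega'-\upsilon|\le\epsilon\}$ is an interval, of length $\ell$ say. By the first derivative test, its complement contributes $O((\epsilon|t|)^{-1})$ to (2.6).

On the interval we have $|\omega(\xi)-c-\upsilon\xi|\le\epsilon\ell$ for some $c$, and hence $|p(c+\upsilon\xi,\eta,\xi)|\lesssim\epsilon\ell$. This polynomial in $\xi$ has degree at most four, so its coefficients are $O(\epsilon\ell^{-3})$. Homogenizing, we get
$$|p(c\xi_0+\upsilon\xi,\xi_0\eta,\xi)|\lesssim\epsilon\ell^{-3}\qquad\text{for }\xi_0^2+\xi^2=1 .$$
Choose a point on this circle with $c\xi_0+\upsilon\xi=0$. Then (2.1) yields $|\eta|^4\lesssim\epsilon\ell^{-3}$. Thus both $\ell$ and $(\epsilon|t|)^{-1}$ are $O(|\eta|^{-1}|t|^{-1/4})$, which proves (2.6).

For any measurable function $y(t)$, apply the $TT^*$ argument and Schur's test to
$$b\longmapsto\int_\Xi e^{i(y(t)\xi-t\omega(\xi))}b(\xi)\,d\xi .$$
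By (2.6), its squared norm from $L^2(\Xi)$ to $L^2(0,R)$ is $O(|\eta|^{-1}R^{3/4})$. Together with (2.5), this bounds the real modes.

**Nonreal modes.** Bisect $J$ repeatedly, stopping at an interval $I$ once $2|I|\le\operatorname{dist}(I,Z)$. This partitions $J\setminus Z$, up to endpoints, into intervals with $2|I|\le\operatorname{dist}(I,Z)\le5|I|$. There are $O(1)$ intervals in each generation.

Only intervals with exactly two real roots contribute. Fix one, with center $\omega_I$. Let $\xi(\omega)$ be the root in the upper half-plane, with eigenvector $v$ and coefficient $c$. Put
$$\kappa=\operatorname{Im}\xi(\omega_I),\qquad\mu_I^2=\int_I\rho\,d\omega,\qquad u_I(t,y)=\int_Ie^{-it\omega+i\xi(\omega)y}c\,v\,d\omega .$$

The root $\xi$ is holomorphic in the disc $|\omega-\omega_I|<2|I|$, and it is never real there. For nonreal $\omega$ this was noted in §2.1. On the real diameter, it could become real only by meeting its conjugate. So $\operatorname{Im}\xi>0$ throughout the disc, and Harnack's inequality gives
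$$\operatorname{Im}\xi(\omega)\approx\kappa,\qquad|\xi(\omega)-\operatorname{Re}\xi(\omega_I)|\lesssim\kappa\qquad(\omega\in I). \tag{2.7}$$

For $\omega\in I$, the spectral projection of $N$ onto $v$ has norm $|v_\tau|^2\approx|v|^2$. It equals $\prod_{\xi_l\ne\xi}(N-\xi_l)/(\xi-\xi_l)$, and each denominator has modulus $\gtrsim\kappa$. Hence $|v|^2\lesssim\kappa^{-3}$, and $\|cv\|^2_{L^2(I)}\lesssim\kappa^{-3}\mu_I^2$. We now bound $u_I$ in three ways.

First, Cauchy–Schwarz gives $\|u_I(t)\|_\infty^2\lesssim|I|\kappa^{-3}\mu_I^2$.

Second, $|e^{i\xi(\omega)y}|\le1$ on the disc for all $y\ge0$. By Cauchy's estimates,
$$e^{i\xi(\omega)y}=\sum_{n\ge0}b_n(y)\Big(\frac{\omega-\omega_I}{|I|}\Big)^n,\qquad|b_n(y)|\le2^{-n}.$$
Plancherel's theorem in $t$, applied to each term, gives $\|u_I\|^2_{L^2(\mathbb R;L^\infty)}\lesssim\kappa^{-3}\mu_I^2$.

Third, subtract the real modes (2.5) from (2.4). For bounded $\gamma$ this gives
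$$\Big\|\int_I\gamma\, e^{i\xi y}cv\,d\omega\Big\|_{L^2(0,\infty)}^2\lesssim\int_I|\gamma|^2\rho\,d\omega .$$
Using (2.7), we obtain $\|u_I(t)\|_0\lesssim\mu_I$ and $\|(\partial_y-i\operatorname{Re}\xi(\omega_I))u_I(t)\|_0\lesssim\kappa\mu_I$. The one-dimensional Sobolev inequality then gives $\|u_I(t)\|_\infty^2\lesssim\kappa\mu_I^2$.

A geometric mean of these bounds eliminates $\kappa$:
$$\|u_I\|^2_{L^2(0,R;L^\infty)}\lesssim(R\kappa)^{3/4}\big(\kappa^{-3}\min(1,R|I|)\big)^{1/4}\mu_I^2=R^{3/4}\min(1,R|I|)^{1/4}\mu_I^2 .$$
Since $\sum_I\min(1,R|I|)^{1/4}\lesssim\log R$ and $\sum_I\mu_I^2\lesssim\|\phi\|_0^2$, Cauchy–Schwarz completes the proof. ∎

### 2.5. Proof of Theorem 2

By scaling, take $\lambda=1$ and write $R=\delta$. Let $\Pi=1_{J\cup(-J)}(L)$. Complex conjugation reverses the sign of $L$, so the estimates for $J$ also apply to $-J$. The function $|\eta|^{-1}$ is locally integrable in $\mathbb R^2$. Thus Fourier inversion, Minkowski's inequality, Lemma 2.3 and Cauchy–Schwarz give
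$$\|e^{-itL}\Pi v\|_{L^2(0,R;L^\infty)}\lesssim R^{1/2-\beta}\|v\|_0. \tag{2.8}$$

Next we show that
$$\|\Pi v\|_2\lesssim\|v\|_0. \tag{2.9}$$
The operators $L,\partial_1,\partial_2$ act boundedly on $\operatorname{ran}\Pi$. For $v$ in this range, $Mv=iALv$ determines $\partial_3v_\tau$. Also $Av\in\operatorname{ran}M$, so its electric and magnetic parts are divergence free. This determines $\partial_3(Av)_n$. Since $A_{nn}$ is invertible,
$$\partial_3v=C_0Lv+C_1\partial_1v+C_2\partial_2v$$
with bounded constant matrices. Applying this twice gives (2.9).

Put $e=(A\partial_t+M)V$ and divide $\mathbb R$ into intervals $I$ of length $R$. In each, choose $t_I$ with $\|V(t_I)\|_0\le R^{-1/2}\|V\|_{L^2(I;L^2)}$. Duhamel's formula from $t_I$, (2.8), and square summation over $I$ give
$$\|\Pi V\|_{L^2L^\infty}\lesssim R^{-\beta}(\|V\|_{L^2L^2}+R\|e\|_{L^2L^2}).$$
The time frequencies of $V$ are separated from the spectrum of $L$ on $\ker\Pi$. Hence $\|(1-\Pi)V\|_{L^2L^2}\lesssim\|e\|_{L^2L^2}$. By (2.9) and Agmon's inequality $\|v\|_\infty\lesssim\|v\|_0^{1/4}\|v\|_2^{3/4}$,
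$$\|(1-\Pi)V\|_{L^2L^\infty}\lesssim R^{-1/4}(R\|e\|_{L^2L^2})^{1/4}\|V\|_{L^2H^2}^{3/4}.$$
Adding the two bounds proves the theorem. ∎

## 3. A Strichartz estimate for nonlinear solutions

From now on, fix $s_0<s<5/2$ and put $r=s-2$ and $\alpha=s-\frac32$.

We use the following standard estimates. They follow from [2, Chapter 2] by extension to $\mathbb R^3$.

- Multiplication maps $H^{\sigma_1}\times H^{\sigma_2}$ to $H^\sigma$ if $0\le\sigma\le\min(\sigma_1,\sigma_2,\sigma_1+\sigma_2-\frac32)$ and $\sigma_1,\sigma_2\ne\frac32$.
- For $\sigma\ge0$, $\|vv'\|_\sigma\lesssim\|v\|_\infty\|v'\|_\sigma+\|v\|_\sigma\|v'\|_\infty$.
- For smooth $b$ and $u$ with values in a fixed compact subset of $\mathcal U$, $\|b(\cdot,u)\|_\sigma\lesssim1+\|u\|_\sigma$. For $\sigma>3/2$, this composition is Lipschitz on bounded sets of such $u$ in $H^\sigma$.
- Since $r>0$, Bony's decomposition gives
$$\|v\nabla v'\|_r\lesssim\|v\|_\infty\|v'\|_{1+r}+\|v\|_{1+r}\|v'\|_\infty. \tag{3.1}$$

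The norm of $f$ in $H^s(\mathbb R\times G)$ controls $f$ in $C_bH^{s-1/2}$, $\partial_tf$ in $C_bH^\alpha\cap C^\alpha L^2$, and $\partial_t^2f$ in $L^2H^r$. Also, since $s>9/4$,
$$H^{s-1}\subset L^{12},\qquad H^{s-2}\subset L^{12/5}. \tag{3.2}$$

For a solution $u$, put $a=\chi(u)$, $w=\partial_tu$ and $z=\partial_t^2u$. Then $\mathcal Bu=\mathcal Bw=0$ and
$$aw+Mu=F(u)+f, \tag{3.3}$$
$$az+Mw=g:=-(\partial_ta)w+F'(u)w+\partial_tf. \tag{3.4}$$
By (3.2), $\partial_t(g-\partial_tf)$ is bounded in $L^2(G)$, because it is pointwise $O((1+|w|)(|z|+|w|^2))$.

**Proposition 3.1.** *There is $\varepsilon=\varepsilon(s)>0$ with the following property. If $u\in\mathcal G^s([0,T])$ is a solution with values in a compact set $K\subset\mathcal U$, and $T+\|u\|_{\mathcal G^s}+\|f\|_{H^s}\le N_0$, then*
$$\|w\|_{L^2(0,T;C^\varepsilon(\overline G))}\le C(K,N_0).$$

*Proof.* **Step 1: Hölder bounds.** We have $H^s\subset C^\alpha$, together with
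$$\|v\|_\infty\lesssim\|v\|_{s-1}^\alpha\|v\|_s^{1-\alpha},\qquad\|v\|_1\lesssim\|v\|_r^r\|v\|_{1+r}^{1-r}.$$
Hence $u$ and $a$ are bounded in $C^\alpha([0,T]\times\overline G)$, and $w$ is bounded in $C^rH^1$. Since $g$ is bounded in $C^\alpha L^2$, equation (3.4) bounds $z$ in $C^rL^2$.

**Step 2: decomposition in time frequency.** Extend $u$ by $u(0)$ for $t<0$ and by $u(T)$ for $t>T$. This extends $a$ in $C^\alpha$, and extends $w$ by zero. The dyadic pieces of $w$ in time are
$$w_\lambda=\psi_\lambda*w=\psi_\lambda'*u,\qquad\psi_\lambda(t)=\lambda\psi(\lambda t),\qquad\operatorname{supp}\hat\psi\subset\{\tfrac12\le|\omega|\le2\}.$$
The low-frequency part is bounded in $L^\infty C^\alpha$, so we may assume $\lambda$ is large. For all $t\in\mathbb R$ we have $\mathcal Bw_\lambda=0$ and
$$\|w_\lambda\|_s+\|\partial_tw_\lambda\|_0\lesssim\lambda,\qquad\|w_\lambda\|_\infty\lesssim\lambda^{1-\alpha}. \tag{3.5}$$

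For $t\in I_\lambda=[\lambda^{-1/4},T-\lambda^{-1/4}]$, kernel tails outside $[0,T]$ and endpoint terms are $O(\lambda^{-n})$ for every $n$. All moments of $\psi$ vanish. So Taylor's formula and Step 1 give $\|w_\lambda\|_0\lesssim\lambda^{1-s}$ and $\|\partial_tw_\lambda\|_0\lesssim\lambda^{2-s}$. Moreover, by (3.4),
$$(a\partial_t+M)w_\lambda(t)=\int_0^T\psi_\lambda(t-\tau)\big[(a(t)-a(\tau))z(\tau)+g(\tau)-g(t)\big]d\tau+O(\lambda^{-n}),$$
which is $O(\lambda^{-\alpha})$ in $L^2(G)$.

Set $\delta=\lambda^{-1/(1+\alpha)}\le\lambda^{-1/2}$. Then $\delta\lambda^{-\alpha}\le\lambda^{1-s}$. Interpolating with (3.5), we obtain, for $t\in I_\lambda$,
$$\sum_{k=0}^2\lambda^{-k}\|w_\lambda\|_k+\lambda^{-1}\|\partial_tw_\lambda\|_0+\delta\|(a\partial_t+M)w_\lambda\|_0\lesssim\lambda^{1-s}. \tag{3.6}$$

**Step 3: freezing the coefficients.** Take a partition of unity $(\varphi_j)$ on $\overline G$, supported in balls of radius $\delta$ with bounded overlap, with $|\nabla^k\varphi_j|\lesssim\delta^{-k}$. Take a Schwartz function $\zeta$ with compactly supported Fourier transform and $|\zeta|\ge1$ on $[-1,1]$. For $t_*\in[2\lambda^{-1/4},T-2\lambda^{-1/4}]$ put
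$$V_j=\zeta((t-t_*)/\delta)\,\varphi_jw_\lambda .$$
Its time frequencies lie in $\{\lambda/3\le|\omega|\le3\lambda\}$.

Transfer $V_j$ to the half-space by a chart $\Phi$ from a fixed finite oriented atlas, pulling back both fields as one-forms. Explicitly, $\tilde V_j=\mathcal J^T(V_j\circ\Phi)$ with $\mathcal J=\operatorname{diag}(D\Phi,D\Phi)$. This preserves the boundary condition, and
$$(\tilde a\partial_t+M)\tilde V_j=(\det D\Phi)\,\mathcal J^{-1}[(a\partial_t+M)V_j]\circ\Phi,\qquad\tilde a=(\det D\Phi)\,\mathcal J^{-1}(a\circ\Phi)\mathcal J^{-T}.$$
The matrix $\tilde a$ is symmetric, uniformly positive and bounded in $C^\alpha$. Let $A_j$ be its value at time $t_*$ at one point of the spatial support. On that support,
$$\delta|\tilde a-A_j|\lesssim\delta^{1+\alpha}(1+|t-t_*|/\delta)=\lambda^{-1}(1+|t-t_*|/\delta).$$

Apply Theorem 2 to $\tilde V_j$ and $A_j$, square, and sum over $j$. The last inequality shows that the freezing error is controlled by the term $\lambda^{-1}\|\partial_tw_\lambda\|_0$ in (3.6). A derivative of a cutoff costs $\delta^{-1}\le\lambda$, which the weights in Theorem 2 absorb. Times outside $I_\lambda$ are negligible by (3.5), since there $|t-t_*|/\delta\ge\lambda^{1/4}$. We obtain
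$$\int_{|t-t_*|\le\delta}\|w_\lambda\|_\infty^2\,dt\lesssim\sum_j\|V_j\|^2_{L^2L^\infty}\lesssim\delta\,\lambda^{3+2(1-s)}(\lambda\delta)^{-2\beta}.$$

**Step 4: summation.** Sum over $O(\delta^{-1})$ values of $t_*$. On the remaining end intervals, of length $O(\lambda^{-1/4})$, use (3.5). This gives
$$\|w_\lambda\|_{L^2(0,T;L^\infty)}\lesssim\lambda^{1-\alpha}\big(\lambda^{-\beta\alpha/(1+\alpha)}+\lambda^{-1/8}\big).$$
The condition $s>s_0$ is equivalent to $1-\alpha^2<\alpha/8$. So for $\beta$ close to $1/8$, the right side is bounded by a negative power of $\lambda$. Interpolation with $\|w_\lambda\|_{C^\alpha}\lesssim\lambda$ shows that the dyadic series converges in $L^2(0,T;C^\varepsilon)$ for small $\varepsilon$. ∎

## 4. Elliptic and linear evolution estimates

Proposition 3.1 controls $\partial_tu$ but not $\nabla u$. We therefore need energy estimates that do not involve $\|\nabla u\|_\infty$.

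### 4.1. Elliptic estimates

Let $Q$ be the orthogonal projection of $L^2(G)$ onto $\ker M$, and let $P=1-Q$. We use the following classical facts; see [5, Chapter IX], with interpolation for noninteger orders. First,
$$\ker M=(\nabla H_0^1\times\nabla H^1)\oplus\mathcal H,$$
where $\mathcal H$ is a finite-dimensional space of smooth fields. Second, for $\sigma\ge0$, the projections $P,Q$ are bounded on $H^\sigma$, and
$$\|Pv\|_{\sigma+1}\lesssim\|Mv\|_\sigma,\qquad QMv=0\qquad(v\in D(M)). \tag{4.1}$$
For a symmetric positive matrix field $a$, put $\mathcal T_av=Pv+Q(av)$.

**Lemma 4.1.** *Let $a$ range over a compact subset of $C(\overline G)$ consisting of symmetric positive definite matrix fields. Whenever the norms involved are finite,*
$$\|v\|_\sigma\lesssim\|\mathcal T_av\|_\sigma+(1+\|a\|_\sigma)\|v\|_\infty\qquad(2\le\sigma\le3), \tag{4.2}$$
$$\|v\|_1\lesssim\|\mathcal T_av\|_1+\|\nabla a\|_{L^4}\|v\|_{L^4}. \tag{4.3}$$
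*If the fields $a$ are also bounded in $H^2$, then*
$$\|v\|_\sigma\lesssim\|\mathcal T_av\|_\sigma\qquad(0\le\sigma\le\tfrac32). \tag{4.4}$$

*Proof.* Since $QaQ$ is coercive on $\ker M$, the operator $\mathcal T_a$ is invertible on $L^2$, with uniform bounds.

Let $b$ be a smooth symmetric positive field, and suppose $\mathcal T_bv=k\in H^3$. Write $v=Pk+\nabla\Phi+v_{\mathcal H}$ with $\Phi\in H_0^1\times H^1$ and $v_{\mathcal H}\in\mathcal H$. Then
$$\langle b\nabla\Phi,\nabla\Phi'\rangle=\langle k-bPk-bv_{\mathcal H},\nabla\Phi'\rangle\qquad(\Phi'\in H_0^1\times H^1).$$
Standard difference-quotient regularity for this coercive system gives $\|v\|_3\le C_0\|k\|_3+C_b\|k\|_0$. Here $C_0$ depends only on $G$ and the ellipticity bounds, because terms containing derivatives of $b$ are of lower order.

Equip $H^3$ with the norm $\|\cdot\|_3+\ell^3\|\cdot\|_0$, with $\ell$ large depending on $b$, and interpolate with $L^2$. We get
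$$\|v\|_\sigma\le C_0'\|\mathcal T_bv\|_\sigma+C_b'\|v\|_0\qquad(0\le\sigma\le3),$$
where $C_0'$ is again independent of the derivatives of $b$. Consequently,
$$\|v\|_\sigma\le C_b''\|\mathcal T_av\|_\sigma+C_0''\|(a-b)v\|_\sigma .$$
By compactness, we can choose $b$ from a finite set so that $\|a-b\|_\infty$ is as small as we like. The product estimates and absorption then give (4.2) and (4.3). For (4.4), use the compact embedding $H^2\subset H^{7/4}$ and the bound $\|(a-b)v\|_\sigma\lesssim\|a-b\|_{7/4}\|v\|_\sigma$. ∎

**Corollary 4.2.** *Let $\mathcal K\subset C(\overline G;\mathcal U)$ be compact and $2\le\sigma\le3$. For $u,\tilde u\in\mathcal K\cap H^\sigma$,*
$$\|u-\tilde u\|_\sigma\lesssim\|P(u-\tilde u)\|_\sigma+\|Q(\theta(u)-\theta(\tilde u))\|_\sigma+(1+\|u\|_\sigma+\|\tilde u\|_\sigma)\|u-\tilde u\|_\infty, \tag{4.5}$$
$$\|u\|_\sigma\lesssim1+\|Pu\|_\sigma+\|Q\theta(u)\|_\sigma. \tag{4.6}$$

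*Proof.* Inequality (4.5) is trivial unless $\|u-\tilde u\|_\infty$ is small. In that case apply (4.2) with $a=\int_0^1\chi(\tilde u+\tau(u-\tilde u))\,d\tau$.

For (4.6), enlarge $\mathcal K$ by adding, for every large $n$, a finite $1/n$-net of smooth functions lying within $1/n$ of $\mathcal K$. The enlarged set is still compact. Apply (4.5) on it, with $\tilde u$ in one sufficiently fine net, and absorb the term $\|u\|_\sigma\|u-\tilde u\|_\infty$. ∎

### 4.2. The evolution operator

Let $X=[L^2,D(M)]_r$. Since $r<1/2$, we have $H^r=[L^2,H_0^1]_r$. Together with (4.1), this gives
$$\|v\|_X\lesssim\|v\|_r,\qquad\|Pv\|_r\lesssim\|v\|_X. \tag{4.7}$$

Let $a\in W^{1,1}(0,T;C(\overline G))$ be symmetric and uniformly positive, and let $h\in L^1L^2$. We call $v\in C([0,T];L^2)$ a *weak solution* of $a\partial_tv+Mv=h$ if
$$\tfrac d{dt}\langle av,\varphi\rangle-\langle v,M\varphi\rangle=\langle h+(\partial_ta)v,\varphi\rangle\qquad(\varphi\in D(M)).$$
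The next lemma is a case of Kato's theory [7]. We include the proof.

**Lemma 4.3.** *There are operators $U_a(t,\tau)$, strongly continuous and bounded on both $L^2$ and $X$, such that every weak solution satisfies*
$$v(t)=U_a(t,0)v(0)+\int_0^tU_a(t,\tau)(a^{-1}h)(\tau)\,d\tau .$$
*Their bounds depend only on the ellipticity bounds and $\|\partial_ta\|_{L^1L^\infty}$. If $a^n\to a$ uniformly and these quantities stay bounded, then $U_{a^n}\to U_a$ strongly on $L^2$ and $X$, uniformly in $(t,\tau)$.*

*Proof.* Freeze $a$ on the intervals of a partition of $[0,T]$. On each interval, the resulting group conserves $\langle av,v\rangle$ and $\langle a^{-1}Mv,Mv\rangle$. The jumps at the partition points cost a total factor $\exp(C\|\partial_ta\|_{L^1L^\infty})$. So these propagators are uniformly bounded on $L^2$ and $D(M)$.

For two piecewise constant coefficients $b,c$, the identity
$$U_b(t,\tau)-U_c(t,\tau)=\int_\tau^tU_b(t,t')(c^{-1}-b^{-1})MU_c(t',\tau)\,dt'$$
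gives $\|(U_b-U_c)v\|_0\lesssim T\|b-c\|_\infty\|v\|_{D(M)}$. Hence the propagators converge as the mesh tends to zero. The limits satisfy the same inequality, and the stated formula defines a weak solution. The assertions on $X$ follow from interpolation, the inequality $\|v\|_X\lesssim\|v\|_0^{1-r}\|v\|^r_{D(M)}$, and density of $D(M)$.

It remains to prove uniqueness of weak solutions. Let $h=0$ and $v(0)=0$, and let $v_\epsilon$ be a mollification of $v$ in time. The equation shows that $v_\epsilon(t)\in D(M)$. By Friedrichs' commutator lemma, $a\partial_tv_\epsilon+Mv_\epsilon\to0$ in $L^1_{\rm loc}L^2$. Skew-adjointness then gives $\frac d{dt}\langle av,v\rangle=\langle(\partial_ta)v,v\rangle$, so $v=0$. ∎

## 5. Nonlinear energy estimates

By Proposition 3.1, Lemma 4.3 applies to $a=\chi(u)$ for every $\mathcal G^s$ solution. Put $\Gamma(t)=1+\|w(t)\|_\infty$. Testing (3.4) against $D(M)$ and differentiating shows that $z$ is a weak solution of
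$$a\partial_tz+Mz=h:=\partial_tg-(\partial_ta)z,\qquad|h|\lesssim(1+|w|)(|z|+|w|^2)+|\partial_t^2f|. \tag{5.1}$$
Substituting $z=a^{-1}(g-Mw)$ expresses $a^{-1}h$ as a sum of smooth functions of $(x,u)$ times monomials of the types
$$w,\quad w^2,\quad w^3,\quad\nabla w,\quad w\nabla w,\quad\partial_tf,\quad w\,\partial_tf,\quad\partial_t^2f. \tag{5.2}$$
We estimate these using (3.1) and
$$\|v_1v_2\|_r\lesssim\|v_1\|_1\|v_2\|_\alpha,\qquad\|v_1v_2v_3\|_r\lesssim(\|v_1\|_\infty\|v_2\|_1+\|v_1\|_1\|v_2\|_\infty)\|v_3\|_1. \tag{5.3}$$
Applying $Q$ to (3.3), (3.4) and (1.1) gives
$$\mathcal T_aw=Pw+Q(F(u)+f),\qquad\mathcal T_az=Pz+Qg, \tag{5.4}$$
$$Q\theta(u(t))=Q\theta(u_0)+\int_0^tQ(F(u)+f)\,d\tau. \tag{5.5}$$

**Proposition 5.1.** *Let $u\in\mathcal G^s([0,T])$ be a solution such that all $u(t)$ lie in a compact set $\mathcal K\subset C(\overline G;\mathcal U)$. Suppose that*
$$\|u_0\|_s+\|f\|_{H^s}+\int_0^T\Gamma\,dt\le N_0 .$$
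*Then $\|u\|_{\mathcal G^s}\le C(\mathcal K,N_0)$. If also $u\in\mathcal G^3$ and $f\in H^3$, then $\sup_t\|u(t)\|_3\le C(\mathcal K,N_0,u_0,f)$.*

*Proof.* By (4.1), (4.6) and (5.5),
$$\|u(t)\|_\sigma\lesssim1+\|Mu(t)\|_{\sigma-1}+\int_0^t\|u\|_\sigma\,d\tau \tag{5.6}$$
for $\sigma\in\{2,s\}$. Under the additional hypothesis, this also holds for $\sigma=3$.

**Step 1: the $H^2$ bound.** Lemma 4.3, (5.1), and the identity $\partial_t|w|^2=2w\cdot z$ give
$$\|z(t)\|_0+\|w(t)\|_{L^4}^2\lesssim1+\int_0^t\Gamma\,(\|z\|_0+\|w\|_{L^4}^2)\,d\tau .$$
By Gronwall's lemma, both terms are bounded. By (3.4), so is $\|Mw\|_0$. Now (4.3), (5.4), (3.3) and the Gagliardo–Nirenberg inequality yield
$$\|w\|_1+\|Mu\|_1\lesssim1+\|\nabla u\|_{L^4}\lesssim1+\|u\|_2^{1/2}.$$
Insert this in (5.6), absorb, and apply Gronwall's lemma. We get $\|u\|_2+\|w\|_1\lesssim1$.

**Step 2: the $H^s$ bound.** Smooth functions of $(x,u)$ are now bounded multipliers on $H^\sigma$ for $0\le\sigma\le2$. Also $\|g\|_r\lesssim1$ by (5.3). From (4.4), (5.4), (3.4) and (4.7),
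$$\|w\|_{1+r}\lesssim1+\|Mw\|_r\lesssim1+\|z\|_r\lesssim1+\|z\|_X. \tag{5.7}$$
By (5.2), (5.3) and (3.1),
$$\|a^{-1}h\|_r\lesssim\Gamma(1+\|w\|_{1+r})+\|\partial_t^2f\|_r .$$
Hence Lemma 4.3 and (4.7) give
$$\|z(t)\|_X\lesssim1+\int_0^t\Gamma\,\|z\|_X\,d\tau .$$
So $\|z\|_r+\|w\|_{1+r}\lesssim1$. Equation (3.3) bounds $\|Mu\|_{s-1}$, and (5.6) then bounds $\|u\|_s$.

**Step 3: the $H^3$ bound.** Step 2 and (3.2) give $\|h\|_0+\|g\|_1\lesssim1$. Now $z\in D(M)$, so (5.1), (5.4), (4.4) and (4.2) give
$$\|z\|_1\lesssim1+\|\partial_tz\|_0,\qquad\|w\|_2\lesssim1+\|z\|_1+\|w\|_\infty .$$
Absorbing $\|w\|_\infty$ by Agmon's inequality, we find $\|w\|_2\lesssim1+\|\partial_tz\|_0$.

The function $v=\partial_tz$ is a weak solution of $a\partial_tv+Mv=h_1$, where
$$|h_1|=|\partial_th-(\partial_ta)v|\lesssim\Gamma|v|+|z|^2+|w|^4+1+|\partial_t^3f|.$$
We have $\|w\|_{L^8}\lesssim1$. By (3.4) and Gagliardo–Nirenberg,
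$$\|z\|_{L^4}^2\lesssim1+\|\nabla w\|_{L^4}^2\lesssim1+\Gamma\|w\|_2 .$$
Thus $\|h_1\|_0\lesssim\Gamma(1+\|v\|_0)+\|\partial_t^3f\|_0$. Lemma 4.3 and Gronwall's lemma bound $\|v\|_0$, and hence $\|w\|_2$ and $\|Mu\|_2$. Finally, (5.6) bounds $\|u\|_3$. ∎

**Proposition 5.2.** *Let $u^n$ be solutions that are bounded in $\mathcal G^s([0,T])$ and take values in a fixed compact subset of $\mathcal U$. If their data converge in $H^s(G)\times H^s(\mathbb R\times G)$, then $u^n$ converges in $\mathcal G^s([0,T])$ to a solution with the limiting data. Moreover, $\mathcal G^s$ solutions are unique.*

*Proof.* By Proposition 3.1, $w^n$ is bounded in $L^2C^\varepsilon$. We have
$$(a^n\partial_t+M)(u^n-u^k)=(a^k-a^n)w^k+F(u^n)-F(u^k)+f^n-f^k .$$
Lemma 4.3 and Gronwall's lemma give
$$\|u^n-u^k\|_{L^\infty L^2}\lesssim\|u_0^n-u_0^k\|_0+\|f^n-f^k\|_{L^1L^2}.$$
This proves uniqueness. By interpolation, it also shows that $u^n$ converges in $CH^2$ to some $u$.

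By (3.3), $w^n\to w$ in $CH^1$. Interpolation with the $L^2C^\varepsilon$ bound gives $w^n\to w$ in $L^1L^\infty$. It follows that $g^n\to g$ in $CH^r$, $z^n\to z$ in $CL^2$, and $h^n\to h$ in $L^1L^2$. Also $z^n(0)\to z(0)$ in $H^r$. So the equations, the boundary conditions and Duhamel's formula for $z$ pass to the limit. By weak compactness, $(u,w,z)$ is bounded in $H^s\times H^{1+r}\times H^r$.

Apply (3.1) and (5.3) to differences of the terms (5.2). This yields
$$\|(a^n)^{-1}h^n-a^{-1}h\|_r\lesssim(\Gamma^n+\Gamma)\|w^n-w\|_{1+r}+e_n(t),\qquad\int_0^Te_n\,dt\to0 .$$
Since $a^{-1}h\in L^1X$ and $U_{a^n}\to U_a$ strongly on $X$, we obtain, uniformly in $t$,
$$\|(z^n-z)(t)\|_X\lesssim o(1)+\int_0^t(\Gamma^n+\Gamma)\|w^n-w\|_{1+r}\,d\tau .$$
Subtract the identities (5.4) and use $a^n\to a$ in $CH^2$. As in (5.7), we get
$$\|w^n-w\|_{1+r}\lesssim o(1)+\|z^n-z\|_r\lesssim o(1)+\|z^n-z\|_X .$$
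By Gronwall's lemma, these quantities tend to zero uniformly in $t$. Then $Mu^n\to Mu$ uniformly in $H^{s-1}$, by (3.3). Finally, (4.5) and (5.5) give
$$\|(u^n-u)(t)\|_s\lesssim o(1)+\int_0^t\|u^n-u\|_s\,d\tau,$$
and Gronwall's lemma finishes the proof. ∎

## 6. Proof of Theorem 1

**Lemma 6.1.** *$\mathcal D^3$ is dense in $\mathcal D^s$.*

*Proof.* Approximate $(u_0,f)$ by smooth pairs $(v^n,f^n)$. We correct $v^n$ three times. The trace map $v\mapsto(v,\partial_\nu v)|_{\partial G}$ has a bounded right inverse $H^{s-1/2}\times H^{s-3/2}\to H^s(G)$ that preserves smoothness. Using it, we first arrange $\mathcal Bv^n=0$ by a correction tending to zero in $H^s$.

On $\partial G$, let $\pi$ project both fields onto the tangent plane. We have $M(\nu)=\pi M(\nu)\pi$, and this matrix is invertible on $\operatorname{ran}\pi$. Since $\chi$ is positive,
$$\Theta_n=\pi\chi(v^n)^{-1}M(\nu)$$
is also invertible on $\operatorname{ran}\pi$. Its inverse is bounded in $H^{s-1/2}(\partial G)$, and hence as a multiplier on $H^{s-3/2}(\partial G)$.

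Let $u_1^n,u_2^n$ be the formal time derivatives for $(v^n,f^n)$. Adding to $v^n$ a field with zero trace and normal derivative $b\in\operatorname{ran}\pi$ changes the trace of $\pi u_1^n$ by exactly $-\Theta_nb$. Since $\mathcal Bu_1^n\to0$ in $H^{s-3/2}(\partial G)$, a smooth correction tending to zero in $H^s$ achieves $\mathcal Bu_1^n=0$.

Finally, add $\frac12d^2\zeta(d/\epsilon)b$. Here $d=\operatorname{dist}(\cdot,\partial G)$, the cutoff $\zeta$ equals $1$ near $0$, and $b$ is smooth with $b=\pi b$ on $\partial G$. This leaves the traces of $v^n$ and $u_1^n$ unchanged, and changes the trace of $\pi u_2^n$ by $\Theta_n^2b$. Choose $b$ so that $\mathcal Bu_2^n=0$. For fixed $n$, this correction has $H^s$ norm $O(\epsilon^{5/2-s})$, which is as small as we like. ∎

**Existence and uniqueness.** Fix a compact set $K\subset\mathcal U$ and a number $N_0$. Consider data with $u_0(\overline G)\subset\operatorname{int}K$ and $\|u_0\|_s+\|f\|_{H^s}<N_0$. Let $K'\subset\mathcal U$ be a compact neighborhood of $K$. The set
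$$\mathcal K=\{v:\|v\|_2\le N_0+1,\ v(\overline G)\subset K'\}$$
is compact in $C(\overline G;\mathcal U)$.

Suppose that a solution on $[0,T]$, with $T\le1$, satisfies
$$u(t)\in\mathcal K\quad(0\le t\le T),\qquad\int_0^T\|w\|_\infty\,dt\le1. \tag{6.1}$$
Propositions 5.1 and 3.1 bound $\|u\|_{\mathcal G^s}$ and $\|w\|_{L^2L^\infty}$ in terms of $K$ and $N_0$. By interpolation and Cauchy–Schwarz,
$$\|u(t)-u_0\|_2\le Ct^r,\qquad\int_0^T\|w\|_\infty\,dt\le CT^{1/2}.$$
These bounds strictly improve (6.1) when $T\le T_*$, for some $T_*=T_*(K,N_0)>0$. By continuity, every solution with such data satisfies (6.1) and a uniform $\mathcal G^s$ bound for as long as it exists in $[0,T_*]$.

If the data also belong to $\mathcal D^3$, the last assertion of Proposition 5.1 and Theorem A show that $T_3>T_*$. For data in $\mathcal D^s$, Lemma 6.1 and Proposition 5.2 now give a solution on $[0,T_*]$.

The compatibility conditions hold at later times, since $\mathcal Bu=\mathcal Bw=0$. Solutions can be concatenated, since (3.3) and (3.4) determine $w$ and $z$ from $u$ and $f$. With uniqueness and Proposition 3.1, this proves **(a)**.

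**Continuous dependence.** Let $T<T_+$. Choose $K$ containing $u([0,T]\times\overline G)$ in its interior, and choose $N_0>\sup_{t\le T}\|u(t)\|_s+\|f\|_{H^s}$. Take data converging to $(u_0,f)$ in $\mathcal D^s$. For large $n$, the solutions exist and are uniformly bounded on $[0,T_*]$. They converge there by Proposition 5.2. Repeating this argument finitely many times proves **(b)**.

**The blow-up criterion.** Suppose that $T_+<\infty$ and neither alternative in (c) holds. Since $f$ is bounded, (3.3) gives $w\in L^1(0,T_+;L^\infty)$. So $u$ extends to a continuous curve $[0,T_+]\to C(\overline G;\mathcal U)$, whose image is compact. Proposition 5.1 bounds $\|u(t)\|_s$ uniformly for $t<T_+$. By (a), the solution extends beyond $T_+$, a contradiction. This proves **(c)**.

**Persistence of regularity.** For data in $\mathcal D^m$, Theorem A and uniqueness give $T_m=T_3\le T_+$. If $T_3<T_+$, apply Proposition 5.1 with $\mathcal K=\{u(t):0\le t\le T_3\}$. It bounds $\|u(t)\|_3$, and hence $\|\nabla u(t)\|_\infty$, uniformly for $t<T_3$. This contradicts Theorem A and proves **(d)**. ∎
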